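\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\setlist[enumerate,1]{label={(\alph*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\on}{\mathrm{on}}
\newcommand{\off}{\mathrm{off}}

\begin{document}
\title{On Latin squares in random $k$-out arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $n\times n\times n$ 0-1 array contains a \emph{Latin square} if some set of its ones meets every line exactly once. When the entries are independent, this requires order $\log n$ ones per line, since otherwise some line is empty.

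Let each of the $3n^2$ lines instead choose $k$ of its entries at random, and set the chosen entries to $1$. We prove that there is an absolute constant $k$ for which the resulting array contains a Latin square with high probability. Thus, once empty lines are ruled out in this way, $O(n^2)$ random ones suffice. This is the analogue for Latin squares of Walkup's theorem on perfect matchings. It strengthens the theorem of Keevash and of Jain and Pham that settled the threshold conjecture of Luria and Simkin.
\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

A \emph{line} of an $n\times n\times n$ array consists of $n$ entries that agree in two coordinates. A \emph{Latin square} of order $n$ can be recorded as a set of entries that meets every line exactly once, which makes it a three-dimensional permutation matrix. A 0-1 array \emph{contains} a Latin square if it equals $1$ on such a set.

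Let $\mathcal M(n,n,n;p)$ be the random array whose entries are independently $1$ with probability $p$. Luria and Simkin \cite{LS} found the threshold for the corresponding problem in boxes where one side differs from the other two by a constant factor. They conjectured that the threshold for Latin squares is $\log(n)/n$, on the grounds that an empty line should be the only real obstruction. Casselgren and H\"aggkvist \cite{CH} made a similar conjecture for edge-colorings of $K_{n,n}$ from random lists. After bounds by Sah, Sawhney, and Simkin \cite{SSS} and by Kang, Kelly, K\"uhn, Methuku, and Osthus \cite{KKKMO}, the conjecture was proved by Keevash \cite{Ke} and by Jain and Pham \cite{JP}.

These results do not say whether the logarithm is needed for any purpose other than filling the lines. The expected number of Latin squares is already large when $p$ is a constant multiple of $1/n$. If empty lines are the only obstruction, then a random array that avoids them by construction should need only boundedly many ones per line on average. The following model makes this precise.

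\begin{definition}
The \emph{$k$-out array} of order $n$ is obtained as follows. Each of the $3n^2$ lines chooses $k$ of its entries uniformly at random, with repetition, all choices independent. An entry is $1$ if it was chosen at least once.
\end{definition}

In two dimensions, Walkup \cite{Wa} proved that a bounded number of choices for each row and column yields a permutation matrix. Our result is that the same holds in three dimensions.

\begin{thm}\label{thm:main}
There is an absolute constant $k_0$ such that for every fixed $k\ge k_0$, with high probability the $k$-out array contains a Latin square. Moreover, with high probability the number of Latin squares it contains is between
\[
\left((1-o(1))\frac{k}{k_0}\right)^{n^2}\qquad\text{and}\qquad \left((1+o(1))\frac{3k}{e^2}\right)^{n^2}.
\]
\end{thm}

To our knowledge the best previous bound was $k=O(\log n)$, which follows from \cite{JP,Ke}. For the related model of $k$-out hypergraphs with constant $k$, Devlin and Kahn \cite{DK} proved the existence of perfect \emph{fractional} matchings.

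The array in Theorem \ref{thm:main} has at most $3k$ times as many ones as a Latin square, so the result is optimal up to the value of $k_0$. The upper bound shows that $k_0\ge3$; we make no attempt to optimize the constant. Choices in all three directions are needed: if $k$ is fixed and only two directions choose, a constant fraction of the remaining lines is empty.

Theorem \ref{thm:main} also contains the threshold theorem. If $p\ge(6+\eps)\log(n)/n$, then $\mathcal M(n,n,n;p)$ contains three independent arrays of density $p/3$, one for each direction. With high probability every line has at least $k_0$ ones in the array of its own direction, and choosing among these gives a $k_0$-out array.

The proofs in \cite{JP,KKKMO,Ke,SSS} construct a spread distribution on Latin squares and apply the theorem of Frankston, Kahn, Narayanan, and Park \cite{FKNP}, which always costs a factor of $\log n$. We proceed differently. Suppose that for a random set $W$ of lines there is a partial Latin square that covers all lines except those in $W$ and in a much smaller set $U$. We show (Lemma \ref{lem:exchange}) that there is another one that also covers the lines of $U$, using the entries these lines chose. The new partial square is obtained by a counting argument, and need not resemble the old one. This is the main new ingredient. After this step the uncovered lines lie in a random set. We then have so much freedom in choosing them that they can be covered by independent entries of density $O(1/n)$.

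In Section \ref{sec:main} we reduce Theorem \ref{thm:main} to two propositions, which are proved in Sections \ref{sec:leave} and \ref{sec:absorb}. Two lemmas that use more standard methods are proved in the appendices.

\subsection{Notation}

We identify lines with the edges of $\K=K_{n,n,n}$, and entries with its triangles. The vertex classes are $V_1,V_2,V_3$, with indices taken modulo $3$. Unless stated otherwise, graphs are subgraphs of $\K$ and are identified with their edge sets. We write $\Delta$ for the maximum degree.

A \emph{packing} $M$ is a set of edge-disjoint triangles. Its \emph{leave} $L(M)$ is the graph of edges of $\K$ that it does not cover. Thus a Latin square is a packing with empty leave. The \emph{imbalance} of a graph is the maximum, over all $i$ and $v\in V_i$, of the absolute difference between the degrees of $v$ into $V_{i+1}$ and into $V_{i-1}$. A graph of imbalance $0$ is \emph{balanced}. Every leave is balanced.

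We write $H_k$ for the set of triangles given by the $k$-out array. We write $B(p)$ for a random set of triangles, and $G(p)$ for a random set of edges, in which each is present independently with probability $p$. Random objects are independent unless we couple them explicitly. We omit rounding where it is immaterial, and assume that $n$ is large. Throughout, $c=10^{-4}$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We allow ourselves an additional set $B(O(1/n))$ of triangles, and remove it at the end. The first proposition confines the leave to a prescribed graph together with a sparse random graph.

\begin{pr}\label{pr:leave}
There are constants $k$ and $C$ with the following property. Let $\Gamma$ be a graph with $\Delta(\Gamma)\le n^{1-c/6}$ and imbalance at most $n^{0.7}$, and let $W\sim G(2n^{-c})$. With probability $1-O(1/n)$, the set $H_k\cup B(C/n)$ contains a packing $M$ with $\Gamma\subseteq L(M)\subseteq\Gamma\cup W$.
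\end{pr}

The second says that for a suitable random $\Gamma$, one of these leaves can be covered.

\begin{pr}\label{pr:absorb}
There are a constant $C'$ and a random graph $\Gamma$, always satisfying the hypotheses of Proposition \ref{pr:leave}, with the following property. Let $W\sim G(2n^{-c})$, and let $\mathcal L$ be a fixed family of balanced graphs such that
\[
\Pr[\text{some }L\in\mathcal L\text{ satisfies }\Gamma\subseteq L\subseteq\Gamma\cup W]\ge 2/3 .
\]
Then with probability $1-O(n^{-c/40})$, the set $B(C'/n)$ contains a triangle decomposition of a member of $\mathcal L$.
\end{pr}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathcal L$ be the family of leaves of packings in $H_k\cup B(C/n)$. By Proposition \ref{pr:leave} and Markov's inequality, w.h.p.\ $\mathcal L$ satisfies the hypothesis of Proposition \ref{pr:absorb}. Hence w.h.p.\ $H_k\cup B(C''/n)$ contains a Latin square, where $C''=C+C'$.

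We remove $B(C''/n)$ by McDiarmid's coupling argument \cite{Mc}. Go through the edges $e$ between $V_1$ and $V_2$, and replace the triangles of $B(C''/n)$ on $e$ by $k'=\lceil 2C''\rceil$ new uniform choices. Consider one replacement, and condition on everything else. A Latin square uses exactly one triangle on $e$. So unless one is already present, there is a set of $s$ triangles on $e$ such that a Latin square appears precisely when one of them does. Since
\[
(1-s/n)^{k'}\le e^{-2C''s/n}\le(1-C''/n)^s,
\]
the replacement does not decrease the probability of containing a Latin square. This proves the first assertion with $k_0=k+k'$.

Now fix $k\ge k_0$. For every set $S$ of triangles,
\begin{equation}\label{eq:Hspread}
\Pr[S\subseteq H_k\cup B(p)]\le(3k/n+p)^{|S|},
\end{equation}
because distinct triangles must come from distinct choices. There are $((1+o(1))n/e^2)^{n^2}$ Latin squares \cite[Theorem 17.3]{vLW}, so Markov's inequality gives the upper bound.

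For the lower bound, let every line keep $k_0$ of its $k$ choices at random. W.h.p.\ the original choices are such that some Latin square survives with probability at least $1/2$. A given one survives with probability at most $2^N(k_0/k)^{n^2}$, where $N$ is the number of pairs of choices that coincide. As $\E N=O(n)$, the bound follows.
\end{proof}

Both propositions use the following lemma. It is a form of the fragmentation method of \cite{ALWZ,FKNP} with a bounded number of rounds, as in \cite{KNP,Sp}. We prove it in Appendix \ref{app:frag}.

\begin{lem}\label{lem:frag}
Fix $t\in\mathbb N$, and let $0<p<1$ and $0<\kappa\le1/4$. Let $F$ be a random set of at most $m$ triangles. Suppose that for every subset $S$ of a possible value of $F$,
\begin{equation}\label{eq:frag}
\E\left[(e/p)^{|F\cap S|}-1\right]\le 2\left(e^{\kappa|S|}-1\right).
\end{equation}
Then with probability $1-O\left(\kappa^{1/4}\exp(-\kappa^{t/2}m/8)\right)$, some possible value of $F$ has fewer than $\kappa^{t/2}m$ triangles outside $B(tp)$.
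\end{lem}

\section{Proof of Proposition \ref{pr:leave}}\label{sec:leave}

Set $a=2/c$. Let $k$ be a large constant, and then let $\eta_*>0$ be small in terms of $k$. We reduce the leave in rounds, each of which squares its maximum degree relative to $n$. A round uses three lemmas. The first moves nearly all of the leave into a random graph.

\begin{lem}\label{lem:exchange}
Let $n^{-c}\le\eta\le\eta_*$, and let $\Gamma$ be a graph with $\Delta(\Gamma)\le\eta^{1/8}n$. Let $H$ be the union of $H_k$ and a fixed set of triangles, and let $W\sim G(\eta)$ and $W^+\sim G(\eta^4)$. With probability $1-O(n^{-2})$ the following holds. If $H$ contains a packing $M$ with
\[
\Gamma\cup W\subseteq L(M),\qquad \Delta\big(L(M)\setminus(\Gamma\cup W)\big)\le\eta^{10}n,
\]
then $H$ contains a packing $M'$ with $\Gamma\subseteq L(M')$ and
\[
\big|L(M')\setminus(\Gamma\cup W\cup W^+)\big|<\eta^an^2,\qquad \Delta\big(L(M')\sd(\Gamma\cup W)\big)\le\eta^4n .
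\]
\end{lem}

When $\eta=n^{-c}$ we have $\eta^an^2=1$, so the entire leave lies in $\Gamma\cup W\cup W^+$.

The second lemma covers most of a graph that is close to a random graph. It plays the role of the boosting and cover-down steps of iterative absorption \cite{GKLO}, and is proved in Appendix \ref{app:cover}. Call a graph \emph{$\zeta$-typical} if every vertex has $\zeta n\pm n^{0.6}$ neighbors in each other class, and each of the three biadjacency matrices differs from the all-$\zeta$ matrix by at most $n^{0.6}$ in operator norm.

\begin{lem}\label{lem:cover}
Let $\zeta,\gamma\ge n^{-1/100}$, with $\gamma$ at most a small absolute constant. Let $W$ be $\zeta$-typical, and let $X$ have imbalance at most $n^{0.8}$. Suppose that $X\sd W$ has degree at most $\gamma\zeta n$ outside a set $Q$ of at most $n^{0.8}$ vertices. Then there is a random packing $F$ of triangles of $X$, each having at least two edges in $W$, such that:
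\begin{enumerate}
\item $\Pr[S\subseteq F]\le\big(2\gamma^{-8}/(\zeta^2n)\big)^{|S|}$ for every set $S$ of triangles.
\item With probability $1-O(n^{-2})$, the graph $X\cap L(F)$ has degree $O(\gamma^2\zeta n)$ at all but $O(n^{0.7})$ vertices outside $Q$.
\end{enumerate}
The implicit constants are absolute.
\end{lem}

The third lemma repairs a small number of vertices of large degree.

\begin{lem}\label{lem:repair}
Let $n^{-10c}\le\eps\le\eta_*$. Let $\Gamma$ have $\Delta(\Gamma)\le\eps^{1/80}n$ and imbalance at most $n^{0.8}$, and let $H=H_k\cup B(p)$ with $3k+pn\le\eps^{-1/20}$. With probability $1-O(n^{-2})$ the following holds. Suppose $H$ contains a packing $M$ with $\Gamma\subseteq L(M)$ such that $L(M)\setminus\Gamma$ has degree at most $\eps n/10$ at all but $\eps^{1.4}n$ vertices. Then $H$ contains a packing $M'$ with $\Gamma\subseteq L(M')$ and $\Delta(L(M')\setminus\Gamma)\le\eps n$.
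\end{lem}

We first deduce the proposition from these lemmas.

\begin{proof}[Proof of Proposition \ref{pr:leave}]
Define $\eta_0,\dots,\eta_J$ by $\eta_{j+1}=\eta_j^2$ and $\eta_J=n^{-c}$, where $J$ is chosen so that $\eta_*^2\le\eta_0<\eta_*$. Then $2^J=O(\log n)$. Take independent \emph{reservoirs}
\[
W_{j,i}\sim G(\zeta_{j,i}),\qquad \zeta_{j,i}=\eta_j^{1+i/100}.
\]
Here $-100\le i\le2000$ if $j=0$, while $0\le i\le 2000$ if $0<j<J$, and $i=0$ if $j=J$. Order the reservoirs lexicographically. The first one is all of $\K$.

Let $\Gamma_{j,i}$ be the union of $\Gamma$ and all reservoirs after $W_{j,i}$. Let $\widetilde W_{j,i}$ consist of the edges of $W_{j,i}$ that lie in no later reservoir. This is a binomial random graph of some density $\tilde\zeta_{j,i}\in[\zeta_{j,i}/2,\zeta_{j,i}]$. For $j\ge1$ put $\Lambda_j=\Gamma_{j,0}\cup W_{j,0}=\Gamma_{j-1,2000}$.

By Chernoff's inequality and the standard $O(\sqrt n)$ bound on the norm of a centered random matrix, with probability $1-O(n^{-2})$ the following hold for all indices:
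\begin{enumerate}[label=(R\arabic*)]
\item $\widetilde W_{j,i}$ is $\tilde\zeta_{j,i}$-typical, and $\Gamma_{j,i}$ has imbalance at most $n^{0.8}$.
\item $\Delta(\Gamma\cap W_{j,i})\le2\zeta_{j,i}n^{1-c/6}$ and $\Delta(\Lambda_j)\le\eta_j^{1/8}n$.
\end{enumerate}

Let $\sigma_0=\eta_0^{-0.2}/n$, and let $\sigma_j=\eta_j^{0.8}/n$ for $j\ge1$. Put $p_j=e\sigma_j\eta_j^{-0.4}$ and take $B_j\sim B(250p_j)$. The densities of the sets $B_j$ sum to at most $\eta_0^{-0.7}/n$, so we may take $C=\eta_*^{-2}$. Write $H^j=H_k\cup B_0\cup\dots\cup B_{j-1}$. For $1\le j\le J$, let $\mathcal A_j$ be the event that $H^j$ contains a packing $M$ with
\[
\Lambda_j\subseteq L(M),\qquad\Delta(L(M)\setminus\Lambda_j)\le\eta_j^{10}n .
\]
Let $\delta_j=1-\Pr[\mathcal A_j]$ and $\delta_0=0$. We will show that
\begin{equation}\label{eq:rec}
\delta_{j+1}\le2\delta_j+O(n^{-2}).
\end{equation}
This gives $\delta_J=O(1/n)$. Lemma \ref{lem:exchange}, applied with $\Gamma$ and $W_{J,0}$, then proves the proposition, since $W_{J,0}\cup W^+$ has density at most $2n^{-c}$.

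Fix $j<J$. Write $\eta=\eta_j$ and $\gamma=\eta^{1/50}$, and let $W^+\sim G(\eta^4)$.

\medskip\noindent\textbf{Step 1: A random extension.}
If $j\ge1$ and $\mathcal A_j$ holds, apply Lemma \ref{lem:exchange} with $\Gamma_{j,0}$ and $W_{j,0}$ to obtain $M'\subseteq H^j$. Let $U=L(M')\setminus(\Lambda_j\cup W^+)$, so that $|U|<\eta^an^2$. If $j=0$, let $M'$ and $U$ be empty.

We extend $M'$ by packings $F_i$, one for each reservoir $W_{j,i}$ in order. They are not required to lie in $H^j$. Let $X_i$ be the current leave with $\Gamma_{j,i}$ removed, and obtain $F_i$ by applying Lemma \ref{lem:cover} to $X_i$ and $\widetilde W_{j,i}$.

We check the hypotheses of that lemma. The current leave is balanced and contains $\Gamma_{j,i}$, so $X_i$ has imbalance at most $n^{0.8}$. By (R2), $\Delta(\Gamma\cap W_{j,i})=o(\gamma\zeta_{j,i}n)$. For the first $i$, the rest of $X_i\sd\widetilde W_{j,i}$ has maximum degree at most $\eta^4n$. For later $i$,
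\[
X_i=\big(X_{i-1}\cap L(F_{i-1})\big)\cup\big(\widetilde W_{j,i}\setminus\Gamma\big),
\]
and outside $O(n^{0.7})$ vertices the first part has degree $O(\gamma^2\zeta_{j,i-1}n)=O(\eta^{1/100}\gamma\zeta_{j,i}n)$. So the lemma applies.

Say that the construction \emph{succeeds} if (R1) and (R2) hold, $M'$ exists, and Lemma \ref{lem:cover}(b) holds every time. It fails with probability at most $\delta_j+O(n^{-2})$. If it succeeds, the final leave contains $\Lambda_{j+1}$, and its other edges have degree at most $\eta^{21}n$ outside $O(n^{0.7})$ vertices. In this case let $F$ consist of the triangles of $\bigcup F_i$ that have no edge in $U$. Otherwise let $F=\emptyset$.

\medskip\noindent\textbf{Step 2: Finding an extension in $B_j$.}
Condition on $H^j$ and on the reservoirs of rounds after $j$. By Markov's inequality, except with probability $2\delta_j+O(n^{-2})$, the conditional probability of success is at least $1/2$. Assume that this is so.

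The graphs $W_{j,i}$ and $W^+$ are still random. A triangle of $F\cap F_i$ has two edges in $W_{j,i}$, and its third edge lies in $W^+\cup\bigcup_{i'}W_{j,i'}$. For $j\ge1$, a given triangle has this property with probability $O(\eta\zeta_{j,i}^2)$, and these events are independent for edge-disjoint triangles. Apply Lemma \ref{lem:cover}(a), and sum over the ways to distribute a set $S$ among the $F_i$. We get
\[
\Pr[S\subseteq F]\le\big(O(\eta\gamma^{-8}/n)\big)^{|S|}\le\sigma_j^{|S|}.
\]
For $j=0$ the same calculation without the factor $\eta$ gives the bound $\sigma_0^{|S|}$. Expanding over subsets of $S$,
\[
\E\big[(e/p_j)^{|F\cap S|}\big]\le(1+e\sigma_j/p_j)^{|S|}\le\exp(\eta^{0.4}|S|).
\]
Thus $F$, conditioned on success, satisfies \eqref{eq:frag} with $\kappa=\eta^{0.4}$. Apply Lemma \ref{lem:frag} with $t=250$ and $m=n^2$. With probability $1-O(n^{-2})$, there is a successful outcome $(M',F)$ with $|F\setminus B_j|<\eta^{50}n^2$.

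\medskip\noindent\textbf{Step 3: Repair.}
For this outcome, $M'\cup(F\cap B_j)$ is a packing in $H^{j+1}$ whose leave contains $\Lambda_{j+1}$. It omits at most $2\eta^{50}n^2$ triangles of $\bigcup F_i$. Hence the rest of its leave has degree at most $3\eta^{21}n$ at all but $\eta^{28}n$ vertices. Apply Lemma \ref{lem:repair} with the graph $\Lambda_{j+1}$, which is independent of $H^{j+1}$, and with $\eps=\eta^{20}=\eta_{j+1}^{10}$. Outside an event of unconditional probability $O(n^{-2})$, this gives $\mathcal A_{j+1}$ and proves \eqref{eq:rec}.
\end{proof}

It remains to prove Lemmas \ref{lem:exchange} and \ref{lem:repair}.

\begin{proof}[Proof of Lemma \ref{lem:exchange}]
Let $q=\eta^{4.4}$ and $t=\lceil a\log_2(1/\eta)\rceil+1$. We make at most $t$ passes, each of which halves the unwanted part of the leave. Pass $j$ uses a graph $P_j\sim G(q)$, and we write $W_j=W\cup P_1\cup\dots\cup P_j$. Since $tq\le\eta^4$, we may couple so that $W_t\subseteq W\cup W^+$.

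Let $h(v)=\E[\deg_{\Gamma\cup W}(v)]-qn$ and $h_j(v)=h(v)-3jqn$. By Chernoff's inequality we may assume that for all $v$,
\begin{equation}\label{eq:deg}
h(v)\le\deg_{\Gamma\cup W}(v)\le\deg_{\Gamma\cup W_t}(v)\le h(v)+\eta^{4.2}n .
\end{equation}
Starting with $M_0=M$ and $U_0=L(M)\setminus(\Gamma\cup W)$, we find packings $M_j\subseteq H$ and graphs $U_j\subseteq U_{j-1}$ with $|U_j|\le|U_{j-1}|/2$ such that
\begin{equation}\label{eq:inv}
\Gamma\cup U_j\subseteq L(M_j)\subseteq\Gamma\cup U_j\cup W_j,\qquad\deg_{L(M_j)}(v)\ge h_j(v)\ \text{ for all }v.
\end{equation}
We stop as soon as $|U_j|<\eta^an^2$, which happens for some $j\le t$. By \eqref{eq:deg} and \eqref{eq:inv}, $M'=M_j$ then has the required properties.

Consider pass $j$. Call a pair of graphs $(Z,X)$ \emph{feasible} if $H$ contains a packing $N$ with
\[
Z\subseteq L(N)\subseteq Z\cup X,\qquad\deg_{L(N)}(v)\ge h_{j-1}(v)\ \text{ for all }v.
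\]
We call $N$ a \emph{witness}. Enlarging $X$ preserves feasibility.

\medskip\noindent\textbf{The procedure.}
Give every edge of $\K$ its own $k$ independent \emph{batches}, drawn afresh for this pass. A batch is a random subset of the class not met by the edge, containing each vertex independently with probability $\pi=1/(\eta n)$.

Let $U$ be any graph disjoint from $\Gamma$ with $\Delta(U)\le\eta^{10}n$. Start with $Z=\Gamma\cup U$ and $X=W_{j-1}$, and do nothing if this pair is infeasible. Otherwise, process the edges $uv\in U$ in a fixed order. At any moment, classify the vertices $x$ of the third class as follows:
\begin{itemize}
\item $x$ is \emph{blocked} if $ux\in Z$, or $vx\in Z$, or $x$ has already been accepted $qn$ times;
\item $x$ is \emph{good} if it is not blocked and $(Z\cup\{ux,vx\},X)$ is feasible;
\item $x$ is \emph{bad} otherwise.
\end{itemize}
Examine the batches of $uv$ in turn. If the current batch contains a bad vertex, take the first one, $x$, add $ux$ and $vx$ to $X$, and continue to the next batch. Call this an \emph{addition}. If all $k$ batches lead to additions, $uv$ is \emph{abandoned}.

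If instead we reach a batch with no bad vertex, we look at the $k$ triangles $uvx$ chosen by $uv$ in $H_k$. If one of them has a good $x$, we \emph{accept} the first such $x$ and add $ux$ and $vx$ to $Z$. If none does, $uv$ is \emph{missed}. In either case we move to the next edge.

The pair $(Z,X)$ stays feasible, and $\Delta(Z\setminus\Gamma)\le3qn$ throughout. The accepted triangles are edge-disjoint and lie in $Z\setminus\Gamma$, so they can be added to a final witness. For fixed $U$, with $s=|U|$, we now bound the numbers of missed and abandoned edges.

\medskip\noindent\textbf{Missed edges.}
Since $U\subseteq Z$, no witness uses a triangle with an edge in $U$. So feasibility does not depend on the choices made by the edges of $U$. In particular, the choices of $uv$ are independent of everything that happens before we look at them.

At most $\theta n$ vertices are blocked, where $\theta=3\eta^{1/8}$. Suppose that $\beta n$ vertices are bad just before a batch is examined. The conditional probability that the batch contains none of them and that no choice of $uv$ is good is at most
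\[
e^{-\beta/\eta}(\beta+\theta)^k\le\theta^k .
\]
Indeed, the left side decreases in $\beta$, as $\theta\ge k\eta$. So each edge is missed with conditional probability at most $k\theta^k\le\eta^{k/10}$. Therefore
\begin{equation}\label{eq:missed}
\Pr[\text{at least $s/4$ edges are missed}]\le2^s\eta^{ks/40}.
\end{equation}

\medskip\noindent\textbf{Abandoned edges.}
Condition on all the choices in $H_k$. The \emph{record} of a run lists, for each edge of $U$, the number of additions and the index of the accepted choice, if any. There are at most $(k+1)^{2s}$ records, and the record determines $Z$ at every moment. Call a run \emph{regular} if its final graph $X^*$ satisfies $\deg_{\Gamma\cup X^*}(v)\le h(v)+\eta^{4.2}n$ for all $v$.

Fix a record with $r$ additions and a final graph $X^*$. We count regular runs by undoing the additions. Suppose we know the graph $X$ just after an addition made for $uv$. Let $N$ be the first witness for $(Z,X)$ in a fixed ordering of all packings. Let $x$ be the vertex used in the addition, and let $X^-$ be the previous graph, so that $X=X^-\cup\{ux,vx\}$.

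If both $ux$ and $vx$ were in $L(N)$, then $N$ would be a witness for $(Z\cup\{ux,vx\},X^-)$. This is impossible because $x$ was bad. Hence one of these edges lies in $(Z\cup X)\setminus L(N)$. This graph has maximum degree at most
\[
\eta^{4.2}n+3qn+3tqn\le2\eta^{4.2}n .
\]
So there are at most $4\eta^{4.2}n$ possibilities for $x$, and then at most four for $X^-$.

It follows that there are at most $(16\eta^{4.2}n)^r$ possibilities for the initial graph together with the sequence of vertices used in the additions. Each of these vertices must lie in a batch specified by the record. Also, $W_{j-1}$ is a binomial random graph of density between $\eta$ and $2\eta$, and the initial graph is $X^*$ with at most $2r$ edges removed. So each possibility has probability at most $\pi^r\eta^{-2r}\Pr[W_{j-1}=X^*]$. Summing over $X^*$, the probability of a regular run with this record is at most $(16\eta^{1.2})^r\le\eta^r$. Therefore
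\begin{equation}\label{eq:abandoned}
\Pr[\text{the run is regular and at least $s/4$ edges are abandoned}]\le(k+1)^{2s}\eta^{ks/4}.
\end{equation}

\medskip\noindent\textbf{All graphs $U$ at once.}
For $s\ge\eta^an^2$ there are at most $(9\eta^{-a})^s$ graphs with $s$ edges. Take $k\ge1000a$. The probability that the event in \eqref{eq:missed} or \eqref{eq:abandoned} occurs for some $U$ with $|U|\ge\eta^an^2$ is then at most
\[
\sum_{s\ge\eta^an^2}\eta^{ks/50}=O(n^{-3}).
\]
To see the last bound, note that either $\eta\le n^{-1/a}$ or the sum starts at some $s\ge n$.

Run the procedure on $U=U_{j-1}$. We show below that $P_j$ can be coupled so that it contains all edges added to $X$. By \eqref{eq:deg} the run is then regular, so fewer than half the edges of $U$ are missed or abandoned. Let $U_j$ consist of these edges, and let $M_j$ be a final witness together with the accepted triangles. Then \eqref{eq:inv} holds. As $t=O(\log n)$, the total failure probability is $O(n^{-2})$.

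\medskip\noindent\textbf{The coupling.}
Condition on everything before pass $j$, including $H_k$. This determines $U$, and the batches are still random. For every $uv\in U$, every batch of $uv$, and every $x$ in this batch, take the pair of edges $\{ux,vx\}$. The potential pairs occur independently with probability $\pi$, and each edge lies in at most $2k\eta^{10}n$ of them. Let $P$ be the union of the pairs that occur and an independent graph $P'\sim G(q/2)$.

Fix a potential pair $\{f,f'\}$. Deleting it and putting $f'$ into $P'$ does not change $P\setminus\{f\}$. Hence, given $P\setminus\{f\}$, this pair occurs with probability at most $\pi/((1-\pi)q/2)\le4\pi/q$. Therefore
\[
\Pr\big[f\in P\mid P\setminus\{f\}\big]\le q/2+8k\eta^9/q\le q .
\]
Exposing the edges one at a time, we can couple $P\subseteq P_j$ so that $P_j\sim G(q)$ conditionally on the past. In particular $P_j$ is independent of $H_k$ and $W_{j-1}$, as the next pass requires.
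\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:repair}]
We claim that with probability $1-O(n^{-2})$ both of the following hold.
\begin{enumerate}
\item For every vertex $v$ there is a packing $N_v\subseteq H$ of triangles containing $v$ that avoids $\Gamma$ and covers all but $\eps n/4$ of the edges of $\K\setminus\Gamma$ at $v$.
\item For every vertex $u$ and set $Q$ of at most $\eps^{1.4}n$ vertices, fewer than $\eps n/20$ edges $xy$ satisfy $uxy\in H$ and $vxy\in H$ for some $v\in Q\setminus\{u\}$.
\end{enumerate}

For (a), let $A_1,A_2$ be the neighborhoods of $v$ in $\K\setminus\Gamma$ in the two other classes. Their sizes differ by at most $n^{0.8}$. Join $x\in A_1$ to $y\in A_2$ if $xy\notin\Gamma$ and $vxy\in H$. Suppose this bipartite graph has no matching of size $\min|A_i|-\eps n/10$. By K\"onig's theorem there are sets $A_i'\subseteq A_i$, with no edges between them, such that $|A_1'|+|A_2'|>\max|A_i|+\eps n/10$.

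By symmetry assume $zn=|A_1'|\le|A_2'|$. Then $z\ge\eps/10$, $|A_2\setminus A_2'|<zn$ and $|A_2'|\ge|A_2|/2$. There are at most $(e/z)^{2zn}$ such pairs of sets. Each choice made by an edge $vx$ with $x\in A_1'$ fails to join $x$ to $A_2'$ with probability at most
\[
\min\{z+2\eps^{1/80},\,2/3\}\le\min\{4z^{1/80},\,2/3\}.
\]
For large $k$ the $k$-th power of this is at most $z^2/100$ for all $z\in(0,1]$. A union bound gives (a).

For (b), let $r=\eps n/20$. By \eqref{eq:Hspread}, a given $u$ and $Q$ violate (b) with probability at most
\[
\binom{n^2}{r}|Q|^r\big(\eps^{-1/20}/n\big)^{2r}\le(20e\eps^{0.3})^r.
\]
There are at most $3n\exp(\eps^{1.3}n)$ pairs $u,Q$, so (b) follows.

Now let $M$ be given, and let $Q$ be its set of exceptional vertices. From $\bigcup_{v\in Q}N_v$ delete all triangles with at least two vertices in $Q$, and then all that share an edge with another remaining triangle. Call the result $N$. By (b), each $N_v$ loses at most $|Q|+r$ triangles.

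From $M$ delete all triangles that meet $Q$ or share an edge with a triangle of $N$. A vertex $u\notin Q$ lies in at most $|Q|$ triangles of $M$ that meet $Q$, and in at most $|Q|$ triangles of $N$. By (b), it therefore loses at most $3|Q|+r$ triangles. The union of $N$ and what remains of $M$ is the required packing.
\end{proof}

\section{Proof of Proposition \ref{pr:absorb}}\label{sec:absorb}

The graph $\Gamma$ has three parts. The first is a random graph $R$, used to cover the edges of $L\setminus\Gamma$. The second absorbs what remains of $R$, using only triangles from a small family $\T$. It is an omni-absorber in the sense of Delcourt and Postle \cite{DP}, built by canceling opposite edges as in \cite{Ke2}. We give a direct construction because we need control of its distribution. The third part attaches a long double wheel to each triangle of $\T$. Such gadgets were used in \cite{KSSS}, and the use of gadgets to improve spread appears in \cite{DKP}.

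Set
\[
\rho=n^{-c/5},\qquad D=3\rho n,\qquad b=\lceil n^{c/1000}\rceil,\qquad g=\lceil\log_2n\rceil .
\]
Let $R\sim G(\rho)$. W.h.p.\ $\Delta(R)\le D$, the imbalance of $R$ is at most $n^{0.7}$, and any two vertices in different classes have at least $0.9\rho^2n$ common neighbors. If any of this fails, set $\Gamma=\emptyset$. From now on we assume that it holds.

Orient every edge of $\K$ from $V_i$ to $V_{i+1}$. A balanced graph is then an edge-disjoint union of directed cycles.

\subsection{Canceling balanced subgraphs of $R$}

A \emph{step} in a set $Y$ is an ordered pair of its points, and a \emph{walk} is a sequence of consecutive steps.

\begin{lem}\label{lem:cells}
There are a set $Y$, a map $\varphi:Y\to V(\K)$, distinct points $e^-\in\varphi^{-1}(u)$ and $e^+\in\varphi^{-1}(v)$ for all edges $e=(u,v)$ of $R$, and a multiset of closed walks of length $O(1)$ in $Y$, called \emph{cells}, such that:
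\begin{enumerate}
\item In total, the cells traverse each step $O(b^2\log^2n)$ times, and visit each set $\varphi^{-1}(v)$ at most $O(Db^5\log^2n)$ times.
\item For every balanced $X\subseteq R$ there is a submultiset of the cells which, together with the steps $(e^-,e^+)$ for $e\in X$, traverses $(y,y')$ and $(y',y)$ equally often whenever $\varphi(y)\ne\varphi(y')$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $d_1,d_2$ minimal with $b^{d_1}\ge3n$ and $b^{d_2}\ge D$. Let $d=d_1+d_2=O(1)$ and $Y=[b]^d$. Let $\varphi$ be a surjection depending only on the first $d_1$ coordinates, with at most $b$ prefixes mapped to each vertex. Then $|\varphi^{-1}(v)|\le b^2D$. Fix one prefix for each $v$, and let $Y_v$ be the set of points with this prefix. Choose distinct points $e^-\in Y_u$ and $e^+\in Y_v$ for all $e=(u,v)\in R$.

The \emph{Hamming graph} joins points of $Y$ that differ in one coordinate. Fix a shortest path $P(y,y')$ between any two points, with $P(y',y)$ its reverse. A \emph{mixture} of a tuple of points is a point each of whose coordinates agrees with that of some member of the tuple. A list of tuples has \emph{congestion} at most $\ell$ if every point is a mixture of at most $\ell$ of them.

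As in Valiant's routing scheme \cite{Va}, we keep congestion low with random points. Take a list with congestion at most $\ell$, and append to each tuple one or two uniformly random points, each random point being used $O(1)$ times. We claim that w.h.p.\ the new list has congestion $O(\ell+\log n)$. Fix $y\in Y$ and $I\subseteq[d]$. At most $\ell b^{|I|}$ old tuples have a mixture agreeing with $y$ outside $I$. For each, the new points supply the coordinates of $y$ in $I$ with probability at most $(2/b)^{|I|}$. So $y$ is a mixture of $O(\ell)$ new tuples in expectation. Splitting the list into $O(1)$ parts with independent tuples and applying Chernoff's inequality proves the claim. The same argument applies within each $Y_v$. It also gives congestion $O(\log n)$ for $O(|Y|)$ triples of random points, each point being used $O(1)$ times.

By the claim we can fix points $m_e$, for $e\in R$, such that the pairs $(e^-,m_e)$ and $(m_e,e^+)$ have congestion $O(\log n)$. Let $C_e$ be the closed walk formed by $P(e^-,m_e)$, $P(m_e,e^+)$ and the step $(e^+,e^-)$. The cells are the walks $C_e$, together with $\log^2n$ copies of every directed $3$-cycle and $4$-cycle of the Hamming graph. This graph has degree $O(b)$, so (a) holds.

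For (b), regard walks as formal sums of steps, with $(y,y')=-(y',y)$. Decompose $X$ into directed cycles. Whenever $e$ is followed by $f$ at a vertex $v$, choose a random point $m_{ef}\in Y_v$. Each cycle gives a cyclic sequence
\[
(y_1,\dots,y_r)=(e^-,m_e,e^+,m_{ef},f^-,\dots),
\]
and we may assume that all the pairs $(y_i,y_{i+1})$ together have congestion $O(\log n)$. The paths through $m_{ef}$ stay in $Y_v$. So, ignoring steps on which $\varphi$ is constant,
\begin{equation}\label{eq:chain}
\sum_{e\in X}\big((e^-,e^+)+C_e\big)=\sum_{\text{cycles}}\sum_iP(y_i,y_{i+1}).
\end{equation}

For each cycle choose random points $z_1,\dots,z_r\in Y$. Triangulate the polygon $y_1\dots y_r$ using the triples $(y_i,y_{i+1},z_i)$ and $(z_i,y_{i+1},z_{i+1})$, together with a zigzag triangulation of the polygon $z_1\dots z_r$. Each $z_i$ is in at most six triples, so we may assume that the triples have congestion $O(\log n)$. The right side of \eqref{eq:chain} is the sum, over the consistently oriented triples $(y,y',y'')$, of $P(y,y')+P(y',y'')+P(y'',y)$.

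Each summand is a closed walk of length at most $3d$ on the mixtures of its triple. These mixtures induce a Cartesian product of $d$ cliques of order at most $3$. In such a graph every closed walk is a sum of directed $3$-cycles and $4$-cycles, and $O(1)$ terms suffice here because there are only $O(1)$ cases. By the congestion bound, each directed $3$-cycle or $4$-cycle is used $O(\log n)$ times in total. The reverses of these cycles, together with the cells $C_e$ for $e\in X$, satisfy (b).
\end{proof}

\subsection{Constructing $\Gamma$}

A \emph{gadget} is a tripartite graph with at most $3g$ vertices. Some of these, at least one, are vertices of $\K$ and are called \emph{roots}. The others are \emph{private}, and every edge has a private endpoint.

Suppose that the graph built so far has maximum degree at most $D'\le Db^{10}$, and that we are given a list of gadgets in which each vertex is a root at most $D'$ times. We \emph{place} the gadgets one at a time. Map the private vertices uniformly at random to their classes, conditioned on the following: the gadget is embedded injectively, it uses no edge used before, and no private vertex goes to a vertex that has already received $g^3D'$ private vertices from this list.

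All degrees remain $O(g^4D')$, and only $O(n/g^2)$ vertices are excluded by the last rule. So we condition on an event of probability $1-o(1)$. Hence, \emph{given the past, the distribution of each placement is at most twice the uniform one}. We place three lists.

\medskip\noindent\textbf{Links.}
For each occurrence in a cell of a step $(y,y')$ with $\varphi(y)\ne\varphi(y')$, place a directed path from $\varphi(y)$ to $\varphi(y')$ with private interior vertices. Its length is $2$, $3$ or $4$, as the classes require. We call it a \emph{link over} $(y,y')$. We also regard each $e\in R$ as a link over $(e^-,e^+)$.

The following closed directed trails are called \emph{designated}: the concatenation of the links of a cell, if it has any, and the union of any two links over opposite steps. By Lemma \ref{lem:cells}(a), each vertex lies on at most $Db^6$ links, and each link lies in at most $b^3$ designated trails.

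For every balanced $X\subseteq R$, the union of $X$ and all placed links decomposes into designated trails. Indeed, the edges of $X$ and the links of the cells given by Lemma \ref{lem:cells}(b) can be paired over opposite steps, and the links of each remaining cell form a trail of their own.

\medskip\noindent\textbf{Discs.}
For each designated trail $v_1\dots v_{3r}$, with $v_i\in V_i$, take private vertices $w_i$ in class $V_{i+2}$. Form the triangles $v_iv_{i+1}w_i$ and $w_{i-1}v_iw_i$. Then triangulate the polygon $w_1\dots w_{3r}$ as follows. If $r>1$, cut off $w_1w_2w_3$, $w_3w_4w_5$ and $w_1w_3w_5$, and continue with the polygon $w_1w_5w_6\dots w_{3r}$.

We obtain a properly $3$-colored triangulated disc bounded by the trail. Place its interior edges as a gadget. The coloring gives each triangle one of two orientations. Adjacent triangles have opposite orientations, and all triangles on boundary edges have the same one. So the triangles of one orientation decompose the gadget, and the others decompose the gadget together with the trail.

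Let $A$ be the union of the placed links and discs, and let $\T$ be the set of all triangles of the discs. We have shown that
\begin{equation}\label{eq:omni}
\text{for every balanced $X\subseteq R$, the graph $X\cup A$ has a decomposition contained in $\T$.}
\end{equation}
Each vertex lies in at most $Db^{10}$ triangles of $\T$. An edge lies in at most $b^3$ of them if it belongs to a link, and in two if it is an interior edge of a disc.

\medskip\noindent\textbf{Wheels.}
For each $T=uv_0v_1\in\T$, take a private vertex $w$ in the class of $u$. Take private vertices $v_2,\dots,v_{2g-1}$, where $v_i$ is in the class of $v_{i\bmod2}$, and put $v_{2g}=v_0$. With $i$ ranging over $0,\dots,2g-1$, define
\begin{align*}
\on(T)&=\{wv_iv_{i+1}:i\text{ even}\}\cup\{uv_iv_{i+1}:i\text{ odd}\},\\
\off(T)&=\{wv_iv_{i+1}:i\text{ odd}\}\cup\{uv_iv_{i+1}:i\text{ even},\ i\ne0\}.
\end{align*}
The \emph{wheel} of $T$ is the gadget decomposed by $\off(T)$. The packing $\on(T)$ decomposes the wheel together with $T$. Place all the wheels.

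Let $\Gamma$ be the union of $R$, $A$ and the wheels. Then $\Delta(\Gamma)=O(g^4Db^{10})\le n^{1-c/6}$. By \eqref{eq:omni} with $X=\emptyset$, the graph $\Gamma\setminus R$ is balanced. So $\Gamma$ has imbalance at most $n^{0.7}$.

\subsection{A random decomposition}

Say that we \emph{succeed} if $R$ has the properties above, $\Delta(W)\le5n^{1-c}$, and some $L\in\mathcal L$ satisfies $\Gamma\subseteq L\subseteq\Gamma\cup W$. This has probability at least $1/2$. If we fail, let $F=\emptyset$. Otherwise we construct a triangle decomposition $F$ of the first such $L$.

Cover the edges $uv\in L\setminus\Gamma$ one at a time by triangles $uvx$. Choose $x$ uniformly among the vertices for which $ux$ and $vx$ are unused edges of $R$, and which have been chosen fewer than $\rho^2n/100$ times. The last rule excludes $O(n^{1-c}/\rho^2)=o(\rho^2n)$ vertices. At most $5n^{1-c}+\rho^2n/50$ edges of $R$ are used at each vertex. So there are always at least $\rho^2n/2$ choices. Call the resulting packing $F_1$.

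The unused part $X$ of $R$ is balanced, because $L$ and $\Gamma\setminus R$ are. Let $\mathcal D\subseteq\T$ be a decomposition of $X\cup A$, and put
\[
F=F_1\cup\bigcup_{T\in\mathcal D}\on(T)\cup\bigcup_{T\in\T\setminus\mathcal D}\off(T).
\]
This decomposes $L$, and each vertex lies in at most $n^{1-c/6}$ of its triangles.

\begin{lem}\label{lem:moment}
Let $\lambda=n/2$. If $S$ is a packing with at most $n^{1-c/6}$ triangles at each vertex, then $\E[\lambda^{|F\cap S|}]\le\exp(n^{-c/10}|S|)$.
\end{lem}

By this lemma, $F$ conditioned on success satisfies \eqref{eq:frag} with $p=2e/n$ and $\kappa=n^{-c/10}$. Apply Lemma \ref{lem:frag} with $m=n^2$ and $t=40/c$, so that $\kappa^{t/2}m=1$. This proves Proposition \ref{pr:absorb} with $C'=2et$.

\begin{proof}[Proof of Lemma \ref{lem:moment}]
Let $\partial S$ be the graph covered by $S$, and let $s(v)$ be the number of triangles of $S$ containing $v$. Define the \emph{weight} of a gadget to be
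\[
\xi=|S|/n^2+\sum_{v\text{ a root}}s(v)/n .
\]
Under a uniform placement, each edge of the gadget lies in $\partial S$ with probability at most $\xi$. Each vertex is a root of at most $Db^{10}$ gadgets in each list, so the weights always sum to $O(\rho b^{10}|S|)$.

\medskip\noindent\textbf{One wheel.}
Consider the wheel of $T=uv_0v_1$, of weight $\xi$. We claim that, given the past,
\begin{align}
\E\big[\lambda^{|\on(T)\cap S|}\big]&=O(1),\label{eq:w1}\\
\E\big[\lambda^{|\off(T)\cap S|}-1\big]&=O(g\xi),\label{eq:w2}\\
\E\big[\lambda^{|\on(T)\cap S|}-1\big]&=O(g\xi)\quad\text{if $T$ has no edge in $\partial S$.}\label{eq:w3}
\end{align}
The variables are nonnegative, so we may assume that the placement is uniform. Fix one of the two packings, and let $\tau_i$ be its triangle on $v_iv_{i+1}$. Condition on $w$, and leave $\tau_0$ aside. We have
\[
\E\big[\lambda^{|\{i\ge1:\,\tau_i\in S\}|}\big]\le\sum_{I\subseteq[2g-1]}\lambda^{|I|}\Pr[\tau_i\in S\text{ for all }i\in I].
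\]
The maximal intervals of $I$ involve disjoint sets of vertices $v_i$, so each term factors over them. Two vertices lie in at most one triangle of $S$. Exposing the vertices of an interval of length $r$ in order, we see that its factor is at most:
\begin{itemize}
\item $2^{-r}(s(u)+s(w))/n$, if it contains neither $1$ nor $2g-1$;
\item $2^{-r}$, if it contains exactly one of them;
\item $n2^{-(2g-1)}\le1$, if it is all of $[2g-1]$.
\end{itemize}
Since $g(s(u)+s(w))/n=o(1)$, the sets $I$ avoiding $1$ and $2g-1$ contribute $1+O(g(s(u)+s(w))/n)$, which averages over $w$ to $1+O(g\xi)$. All other sets contribute $O(1)$.

For $\on(T)$, the triangle $\tau_0=wv_0v_1$ lies in $S$ with probability at most $1/n$, which gives \eqref{eq:w1}. For $\off(T)$, the other sets contribute only if $wv_0$ or $wv_1$ is in $\partial S$. This has probability at most $\xi$, which gives \eqref{eq:w2}. Finally, the triangles $\tau_0,\tau_1,\tau_{2g-1}$ of $\on(T)$ each contain an edge of $T$, which gives \eqref{eq:w3}.

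\medskip\noindent\textbf{All gadgets.}
Let $\T_1$ consist of the triangles of $\T$ with an edge in $\partial S$. Put $Q_T=\lambda^{|\off(T)\cap S|}$ for $T\in\T_1$. For other $T$, let $Q_T$ be the larger of $\lambda^{|\on(T)\cap S|}$ and $\lambda^{|\off(T)\cap S|}$. Whatever $\mathcal D$ is,
\[
\lambda^{|(F\setminus F_1)\cap S|}\le\Phi:=\sum_{\mathcal D'}\ \prod_{T\in\mathcal D'}\lambda^{|\on(T)\cap S|}\prod_{T\in\T\setminus\mathcal D'}Q_T,
\]
where $\mathcal D'$ ranges over packings contained in $\T_1$. Let $m(f)$ be the number of triangles of $\T$ containing the edge $f$. Each $\mathcal D'$ is specified by choosing at most one such triangle for every $f\in\partial S$. So by \eqref{eq:w1}--\eqref{eq:w3}, the expectation of $\Phi$ over the wheels is at most
\[
\exp\big(O(g\rho b^{10}|S|)\big)\prod_{f\in\partial S}\big(1+C_1m(f)\big)
\]
for a constant $C_1$.

The edges of one disc or placed link contribute a factor $O(b^{12})$ to this product. The factor is $1$ unless the gadget meets $\partial S$, which has conditional probability $O(\xi)$. Averaging over the discs and then over the links,
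\begin{equation}\label{eq:Phi}
\E[\Phi\mid R,W]\le\exp\big(O(\rho b^{22}|S|)\big)\,(1+C_1b^3)^{|R\cap\partial S|}.
\end{equation}

\medskip\noindent\textbf{The graphs $R$ and $W$.}
Let $\chi_T$ indicate that the triangle $T$ has one edge in $W$ and the other two in $R$. Given $R$, $W$ and all the gadgets, a set $S'$ lies in $F_1$ with probability at most $\prod_{T\in S'}2\chi_T/(\rho^2n)$. So the conditional expectation of $\lambda^{|F_1\cap S|}$ is at most $\prod_{T\in S}(1+\chi_T/\rho^2)$. Together with \eqref{eq:Phi},
\[
\E[\lambda^{|F\cap S|}]\le\exp\big(O(\rho b^{22}|S|)\big)\ \E\prod_{T\in S}(1+\chi_T/\rho^2)(1+C_1b^3)^{|R\cap E(T)|}.
\]
This also accounts for failure, since all the bounds used are at least $1$. The factors are independent because $S$ is a packing. Since $\E\chi_T\le6n^{-c}\rho^2$, each has expectation $1+O(b^9(\rho+n^{-c}))$. As $\rho b^{22}=o(n^{-c/10})$, the lemma follows.
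\end{proof}

\appendix

\section{Fragmentation in a Bounded Number of Rounds}\label{app:frag}

We prove Lemma \ref{lem:frag} by the planting argument of Mossel, Niles-Weed, Sun, and Zadik \cite{MNSZ}. Suppose \eqref{eq:frag} holds with a constant $\alpha$ in place of $2$. Let $r=\sqrt\kappa\,m$, let $F'$ be an independent copy of $F$, and put
\[
\tau=\E\big[p^{-|F\cap F'|}\one\{|F\cap F'|\ge r\}\big].
\]
We have $p^{-j}(e^j-1)\le(e/p)^j-1$ for $j\ge0$. Also $(e^x-1)/(e^r-1)\le(x/r)e^{-(r-x)/2}$ for $0<x\le r$, because $\sinh(x)/x$ is increasing. Hence
\[
\tau\le\alpha\,\frac{e^{\kappa m}-1}{e^r-1}\le\alpha\sqrt\kappa\,e^{-r/4}.
\]

Let $B\sim B(p)$. The density of the law of $F\cup B$ with respect to the law of $B$ is
\[
Z(Y)=\E_{F'}\big[p^{-|F'|}\one\{F'\subseteq Y\}\big].
\]
So $\Pr[Z(F\cup B)\le\sqrt\tau]\le\sqrt\tau$. The contribution to $Z(F\cup B)$ from sets $F'$ with $|F\cap F'|\ge r$ has expectation $\tau$, and so exceeds $\sqrt\tau$ with probability at most $\sqrt\tau$. Thus, with probability at least $1-2\sqrt\tau$, there is a possible value $F'\subseteq F\cup B$ with $|F\cap F'|<r$.

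By Markov's inequality, with probability at least $1-4\sqrt\tau$ the set $B$ is such that this event has conditional probability at least $1/2$. Fix such a $B$, condition $F$ on the event, and let $F^*=F'\setminus B$. Then $|F^*|<r$, and $F^*\cup B$ contains a possible value of $F$. Since $F^*\subseteq F$, it satisfies \eqref{eq:frag} with the constant $2\alpha$. Repeating this $t$ times with independent copies of $B(p)$ proves the lemma.

\section{Spread Packings in Nearly Typical Graphs}\label{app:cover}

We prove Lemma \ref{lem:cover} by constructing a fractional packing and then rounding it. Given weights $w$ on triangles, the \emph{load} $w(e)$ of an edge is the total weight of the triangles containing it.

\subsection{A fractional packing}

We find weights $0\le w(T)\le2/(\zeta^2n)$, supported on triangles of $X$ with at least two edges in $W$, such that all loads are at most $1$ and
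\begin{equation}\label{eq:frac}
\sum_{e\in X:\ u\in e}(1-w(e))=O(\gamma^2\zeta n)
\end{equation}
for all but $O(n^{0.7})$ vertices $u\notin Q$. We will often use that $n^{0.9}\le\gamma^2\zeta^2n$.

First change $X$ so that it agrees with $W$ on all edges meeting $Q$. At the end we discard the triangles meeting $Q$ and undo this change. That alters \eqref{eq:frac} by $O(|Q|)$ for each $u\notin Q$. We may therefore assume that $\Delta(X\sd W)\le\gamma\zeta n$ and that $X$ has imbalance $O(n^{0.8})$.

Identify graphs with their adjacency matrices, and write $X=W+Y$. For $u\in V_i$, let $y_u=(\zeta n)^{-1}\sum_{x\in V_{i+1}}Y_{ux}$. Then $|y_u|\le\gamma$, and $\sum_{x\in V_{i-1}}Y_{ux}=\zeta ny_u+O(n^{0.8})$. By double counting, the averages of $y$ over the three classes agree up to $O(n^{-0.2}/\zeta)$. Let $\bar y$ be one of them. Give each triangle $uvx$ of $X$ with at least two edges in $W$ the weight
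\[
w_0(uvx)=\frac{1-y_u-y_v-y_x+\bar y}{\zeta^2n}.
\]

By the norm bound, for any function $f$ from a class to $[-1,1]$, all but $O(n^{0.4})$ vertices $v$ of the other classes satisfy
\begin{equation}\label{eq:mix}
\sum_xW_{vx}f(x)=\zeta\sum_xf(x)\pm n^{0.9}.
\end{equation}
By \emph{almost all pairs} we mean all but $O(n^{1.4})$, and by \emph{almost all vertices} all but $O(n^{0.7})$. If a statement holds for almost all pairs, then almost every vertex is in at most $n^{0.7}$ pairs for which it fails.

Apply \eqref{eq:mix} to $y_x$ and, for every $u$, to the functions $W_{ux}$, $W_{ux}y_x$, $Y_{ux}$ and $|Y_{ux}|$ of $x$. For almost all pairs $u,v$ in different classes, with $x$ ranging over the third class, the following hold up to errors $O(n^{0.9})$:
\begin{equation}\label{eq:four}
\begin{aligned}
\sum_xW_{ux}W_{vx}&=\zeta^2n,&\qquad\sum_xW_{ux}W_{vx}y_x&=\zeta^2n\bar y,\\
\sum_xY_{ux}W_{vx}&=\zeta^2ny_u,&\sum_x|Y_{ux}|W_{vx}&\le\gamma\zeta^2n .
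\end{aligned}
\end{equation}

Consider a pair for which \eqref{eq:four} holds in both orders. If $uv\in X\setminus W$, then $w_0(uv)=1+O(\gamma)$. There are at most $\gamma\zeta n$ such edges at each vertex. If $uv\in X\cap W$, the indicator that $uvx$ received a weight is
\[
W_{ux}W_{vx}+Y_{ux}W_{vx}+W_{ux}Y_{vx}+O(|Y_{ux}Y_{vx}|).
\]
The terms of first order in $y$ cancel, and we get
\[
w_0(uv)=1+O\Big(\gamma^2+\frac1{\zeta^2n}\sum_x|Y_{ux}Y_{vx}|\Big).
\]
By the last estimate of \eqref{eq:four}, applied to the pairs $x,u$, almost every $u$ satisfies
\[
\sum_x|Y_{ux}|\sum_vW_{uv}|Y_{vx}|=O(\gamma^2\zeta^3n^2).
\]
Every load is at most $2/\zeta^2$, so the exceptional pairs contribute little. Hence for almost every $u$,
\begin{equation}\label{eq:rows}
\sum_{v:\,uv\in X}|w_0(uv)-1|=O(\gamma^2\zeta n).
\end{equation}

Let $E_e=\min\{1,|w_0(e)-1|\}$ for $e\in X$, and let $E_e=0$ for other edges. Define
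\[
w(T)=w_0(T)\prod_{e\in E(T)}(1-E_e).
\]
Now all loads are at most $1$. The weight lost by the triangles containing $u$ is at most
\[
\sum_vw_0(uv)E_{uv}+\frac2{\zeta^2n}\sum_vX_{uv}\sum_xW_{ux}E_{vx},
\]
since each of them has an edge of $W$ at $u$. For almost every $u$, the first sum is $O(\gamma^2\zeta n)$ by \eqref{eq:rows}. For the second, apply \eqref{eq:mix} to the functions $x\mapsto E_{vx}$, and use \eqref{eq:rows} at $v$. For almost every $u$, the inner sum is $O(\gamma^2\zeta^2n)$ for all but $O(n^{0.7})$ vertices $v$, and it is always at most $n$. So the second term is also $O(\gamma^2\zeta n)$. This proves \eqref{eq:frac}.

\subsection{Rounding}

We use the following theorem of Molloy and Reed \cite{MR}. A $3$-uniform hypergraph of maximum degree at most $d$, in which two edges share at most one vertex, has a proper edge-coloring with $d+O(d^{2/3}\log^4d)$ colors.

Let $K=\gamma^{-8}\le n^{0.08}$ and $t=n^{0.2}$. Put each edge of $\K$ into one of $t$ parts, independently and uniformly. Call a triangle \emph{internal} if its edges lie in one part. By Bernstein's inequality, the following hold with probability $1-O(n^{-2})$: every part has maximum degree at most $3n/t$, and for every edge $e$ the sum of $t^2w(T)$ over internal triangles $T$ containing $e$ is $w(e)\pm n^{-0.1}$. If they fail, let $F=\emptyset$.

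Otherwise proceed independently in each part. Select each internal triangle $T$ with probability $Kt^2w(T)$. Delete every selected triangle that has an edge lying in more than $K+K^{2/3}$ selected triangles. By the theorem above, the remaining triangles can be partitioned into $\lceil K+K^{0.7}\rceil$ packings, some possibly empty. Choose one of these uniformly at random. Let $F$ be the union of the chosen packings.

The triangles of a packing $S$ are all internal and selected with probability at most $\prod_{T\in S}Kw(T)$. This gives part (a) of Lemma \ref{lem:cover}.

For (b), condition on the partition. By Chernoff's inequality, a selected triangle is deleted with probability at most $3\exp(-K^{1/3}/4)$. So an internal triangle $T$ lies in $F$ with probability at least $(1-K^{-1/4})t^2w(T)$. Each edge $e$ is therefore covered with probability at least $w(e)-\gamma^2-n^{-0.1}$.

If $u\notin Q$ satisfies \eqref{eq:frac}, its expected degree in $X\cap L(F)$ is thus $O(\gamma^2\zeta n)$. This degree is a sum of $t$ independent variables in $[0,3n/t]$. By Hoeffding's inequality, it exceeds its mean by $n^{0.95}\le\gamma^2\zeta n$ with probability $\exp(-\Omega(n^{0.1}))$. A union bound completes the proof.

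\end{document}
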